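\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\name}[1]{\lceil #1\rceil}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\fold}{\mathrm{fold}}
\newcommand{\unfold}{\mathrm{unfold}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\bx}{\mathrm{box}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\lol}{\multimap}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\PP}{\mathbf{P}}
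\newcommand{\BB}{\mathbf{B}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\FA}{\mathbf{A}}
\newcommand{\CPO}{\mathbf{CPO}}
\newcommand{\R}{\mathcal{R}}

\title{Adequacy and Full Abstraction for a\\ Lambda Calculus for String Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ECLNL calculus, or Proto-Quipper-M with general recursion, is a language
whose programs build string diagrams. Its categorical models are sound, but
computational adequacy has been established only after removing either the
diagrams or the recursion. We show that none of these models is adequate for
the whole language, because of the way they interpret the boxing of a diagram.
We then show that a domain-theoretic model can be made adequate by changing this
one clause if and only if no diagram denotes the zero morphism. The adequacy
theorem allows diagrams from any symmetric monoidal category, allows arbitrary
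recursive types, and makes no assumption that the tensor product reflects the
order. Finally, we use it to construct a fully abstract model of the language.
\end{abstract}

\section{Introduction}

A program in a circuit description language is run in order to produce a
circuit. Quipper~\cite{quipper} is a prominent example. Rios and
Selinger~\cite{pqm} formalised its core as Proto-Quipper-M, a linear lambda
calculus whose circuits are the string diagrams of an arbitrary symmetric
monoidal category $\M$. Programs that build large diagrams are naturally
recursive, and a recursive program may fail to produce anything. A denotational
semantics should therefore be \emph{computationally adequate}: the denotation
of a program should tell us whether it produces a diagram.

Rios and Selinger asked how recursion can be added to their model without losing
soundness and adequacy. Lindenhovius, Mislove and Zamdzhiev~\cite{eclnl} settled
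the question of soundness. They interpreted the recursive language, which they
call ECLNL, in enriched linear/non-linear (LNL) models. They also proved
adequacy for the diagram-free fragment in one concrete model
\cite[Theorem~4.18]{eclnl}, and left adequacy for the whole language open. In
this paper we solve that problem, for a larger language, and then strengthen
adequacy to full abstraction.

\paragraph{Our Results.}
In Section~\ref{sec:calculus} we extend ECLNL with recursive types, introduce a
class of \emph{continuous models} for it, and prove soundness.

In Section~\ref{sec:box} we show that the problem, taken literally, has a
negative answer. There is a divergent program of unit type which has the same
denotation as $*$ in every model of~\cite{eclnl}
(Theorem~\ref{thm:obstruction}). The reason is that boxing is interpreted by an
isomorphism, whereas operationally it runs its argument. We repair this clause
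by inserting a convergence test.

In Section~\ref{sec:adequacy} we prove our main theorem: \emph{every non-trivial
continuous model is adequate for the whole language}
(Theorem~\ref{thm:adequacy}). Adequacy holds at all first-order types, which
include the intuitionistic types, wires, and lists of wires. It follows that an
ordered model in the sense of~\cite{eclnl} can be repaired exactly when no
diagram denotes $\bot$ (Theorem~\ref{thm:criterion}). In particular, the repaired
presheaf model is adequate for every $\M$.

In Section~\ref{sec:fa} we construct, for every $\M$, a continuous model whose
order on denotations is exactly the contextual preorder
(Theorem~\ref{thm:fa}). Section~\ref{sec:conclusion} discusses what remains open.

\paragraph{Related Work.}
The closest adequacy results concern diagram-free languages. The extended
version~\cite{eclnl2} of~\cite{eclnl} keeps this restriction.
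Zamdzhiev~\cite{substructural} treats all non-trivial order-enriched models,
including presheaf models, for a calculus with neither diagrams nor recursive
types. The calculus LNL-FPC~\cite{lnlfpc} has recursive types but no diagrams,
and its adequacy theorem assumes that the tensor product reflects the order.
Kornell, Lindenhovius and Mislove~\cite{qcpo} point out that this theorem does
not apply to the presheaf model. Their quantum cpos~\cite{qcpo,qcpo2} give a model
that is adequate for LNL-FPC and sound for ECLNL. Since we drop the assumption on
the tensor, our theorem improves on these results even when there are no diagrams.

With diagrams but without recursion, adequacy appears in~\cite{pqm} and in the
monadic semantics of Sakayori, Colledan and Dal Lago~\cite{monads}. Fully abstract
models are known for the quantum lambda calculus~\cite{games} and, by work of
Tsukada and Asada, for Quantum FPC~\cite{qfpc}. These two languages execute
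quantum operations; they do not return diagrams or box them.

Our proofs build on established methods. Formal approximation relations are due
to Plotkin~\cite{plotkin}, and we obtain them at recursive types by the method of
Pitts~\cite{pitts}. We let them take values in admissible sieves, so that, as in
Kripke logical relations~\cite{jung}, the related morphisms have varying domains.
The fully abstract model follows Milner's construction for PCF~\cite{milner}.
That construction relies on finite approximations of the types. Here the
approximations contain all the diagrams of $\M$, and we replace finiteness by an
ascending chain condition.

\section{The ECLNL calculus with recursive types}\label{sec:calculus}

We describe the types and the models first, and the terms afterwards.

\subsection{The categorical model}

Fix a set of wire types $\alpha$, interpreted as objects of a locally small
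symmetric monoidal category. The types are those of~\cite{eclnl}, together with
recursive types as in~\cite{lnlfpc}:
\[
\begin{array}{lrcl}
\text{Types} & A,B,C &::=& X\mid\alpha\mid 0\mid I\mid A+B\mid A\otimes B\mid A\lol B\mid {!A}\mid\Diag(T,U)\mid\mu X.A\\
\text{Intuitionistic types} & P,R &::=& X\mid 0\mid I\mid P+R\mid P\otimes R\mid {!A}\mid\Diag(T,U)\mid\mu X.P\\
\text{M-types} & T,U &::=& \alpha\mid I\mid T\otimes U
\end{array}
\]
From now on all types are closed. For $B=\mu X.A$ we put $B^u=A[B/X]$. A type is
\emph{linear} if it is not intuitionistic, and \emph{first-order} if every
occurrence of $\lol$ in it lies inside some $!$. The language only sees diagrams
between M-types. So we take $\M$ to be the small symmetric monoidal category whose
objects are the M-types and whose morphisms are these diagrams. We suppress the
structural isomorphisms of monoidal categories. We write $\Lambda$ for currying
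and $\name f:I\to A\lol B$ for the curried form of $f:A\to B$. Cpos and continuity
refer to increasing $\omega$-chains.

A \emph{linear exponential comonad} is a symmetric monoidal comonad
$(!,\epsilon,\delta,\nu_{A,B},\nu_I)$ with monoidal natural transformations
$!A\to{!A}\otimes{!A}$ and $!A\to I$. These must be coalgebra morphisms, make $!A$
a commutative comonoid, and make $\delta$ a comonoid morphism. We use the
following standard facts~\cite{benton,bierman,mellies}. The comonad of every LNL
model is of this kind. If $\kappa_P:P\to{!P}$ and $\kappa_R:R\to{!R}$ are
coalgebras, then so are the unique map $\kappa_0:0\to{!0}$ and
\begin{equation}\label{eq:coalg}
\kappa_I=\nu_I,\quad
\kappa_{!A}=\delta,\quad
\kappa_{P\otimes R}=\nu\circ(\kappa_P\otimes\kappa_R),\quad
\kappa_{P+R}=[{!\inl}\circ\kappa_P,\ {!\inr}\circ\kappa_R].
\end{equation}
In the category of coalgebras, $\otimes,I$ are finite products and $+,0$ are
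finite coproducts. Thus every coalgebra has maps $\Delta_P:P\to P\otimes P$ and
$\diamond_P:P\to I$ which are natural with respect to coalgebra morphisms. For
$f:P\to A$, the map $f^\dagger={!f}\circ\kappa_P$ is the unique coalgebra morphism
with $\epsilon\circ f^\dagger=f$. Hence $(f\circ g)^\dagger=f^\dagger\circ g$ for
every coalgebra morphism $g$.

\begin{definition}\label{def:model}
A \emph{continuous model} is a category $\CC$ whose objects are the types, with
the following structure.
\begin{itemize}
\item[(M1)] $\CC$ is symmetric monoidal closed and has finite coproducts and a
linear exponential comonad. These act on objects as the type constructors do.
\item[(M2)] The homsets are pointed cpos. Composition, tensor, currying, copairing
and $!$ are continuous. Composition and tensor are strict in each argument.
\item[(M3)] Each recursive type $B$ has an isomorphism $\fold:B^u\to B$ with
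inverse $\unfold$. Each intuitionistic type $P$ has a coalgebra $\kappa_P$.
Equations~\eqref{eq:coalg} hold, and $\fold$ is a coalgebra morphism when $B$ is
intuitionistic.
\item[(M4)] There is a strict symmetric monoidal functor $E:\M\to\CC$ with $ET=T$.
For all $T,U$ there are morphisms $\app:\Diag(T,U)\otimes T\to U$ and
$\bx:{!(T\lol U)}\to\Diag(T,U)$, and for each $D\in\M(T,U)$ a coalgebra morphism
$d_D:I\to\Diag(T,U)$, such that
\[
\app\circ(d_D\otimes\id)=ED,\qquad
\bx\circ\name{ED}^\dagger=d_D,\qquad
\bx\circ(\bot_{I,T\lol U})^\dagger=\bot.
\]
\item[(M5)] $\bigvee_n p^n_A=\id_A$ for every $A$. Here $p^0_A=\bot$ and
$p^{n+1}_A=\id$ for $A=\alpha,0,I,\Diag(T,U)$, while
\[
p^{n+1}_{A\star B}=p^n_A\star p^n_B\ \ (\star\in\{+,\otimes,\lol\}),\qquad
p^{n+1}_{!A}={!p^n_A},\qquad
p^{n+1}_B=\fold\circ p^n_{B^u}\circ\unfold\ \ (B=\mu X.A).
\]
\end{itemize}
The model is \emph{non-trivial} if $\id_I\neq\bot$, and \emph{faithful} if $E$ is.
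Coalgebra morphisms between intuitionistic types are called \emph{intuitionistic}.
\end{definition}

By induction, the $p^n_A$ increase with $n$ and satisfy
$p^i_A\circ p^j_A=p^{\min(i,j)}_A$. Axiom (M5) is the usual minimal invariance
property of recursive types. All that follows applies equally to the
\emph{$\mu$-free} calculus of~\cite{eclnl}, for which (M5) is automatic.

\begin{lemma}\label{lem:nonzero}
In a non-trivial continuous model, $ED\ne\bot$ for every diagram $D$.
\end{lemma}
\begin{proof}
If $ED=\bot$, then $\name{ED}=\bot$, so $d_D=\bot$ by (M4). Hence
$\id_I=\diamond\circ d_D=\bot$.
\end{proof}

\subsection{Syntax and Semantics}

The terms, their typing rules and their denotations are given in
Figure~\ref{fig:terms}. A context $\Gamma$ contains variables and \emph{labels}.
A label $\ell$ has a wire type and is treated as a linear variable that is never
bound. We use $\Phi$ for contexts of intuitionistic variables and $Q$ for contexts
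of labels. A context denotes the tensor product of its types. A term is
\emph{closed} if it has no free variables; it may contain labels. The values are
\[
v,w::=x\mid\ell\mid *\mid\underline D\mid\kw{left}\,v\mid\kw{right}\,v\mid\langle v,w\rangle\mid\kw{fold}\,v\mid\lambda x^A.m\mid\kw{lift}\,m .
\]

\begin{figure}[t]
\[
\begin{array}{lll}
\text{Conclusion}&\text{Premises}&\text{Denotation}\\\hline
\Phi,a:A\vdash a:A& a\text{ a variable or label}&\diamond_\Phi\otimes\id\\
\Phi\vdash *:I&&\diamond_\Phi\\
\Phi\vdash\underline D:\Diag(T,U)&D\in\M(T,U)&d_D\circ\diamond_\Phi\\
\Gamma\vdash\lambda x^A.m:A\lol B&\Gamma,x:A\vdash m:B&\Lambda\sem m\\
\Phi\vdash\kw{lift}\,m:{!A}&\Phi\vdash m:A&\sem m^\dagger\\
\Phi\vdash\kw{rec}\,x^{!A}.m:A&\Phi,x:{!A}\vdash m:A&\bigvee_iK_m^i(\bot)\\
\Gamma\vdash\kw{op}\,m:B&\Gamma\vdash m:A&h_{\kw{op}}\circ\sem m\\\hline
\langle m,n\rangle:A\otimes B&m:A,\quad n:B&\langle\sem m,\sem n\rangle\\
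m;n:C&m:I,\quad n:C&\langle\sem m,\sem n\rangle\\
mn:B&m:A\lol B,\quad n:A&\ev\circ\langle\sem m,\sem n\rangle\\
\kw{apply}_U(m,n):U&m:\Diag(T,U),\quad n:T&\app\circ\langle\sem m,\sem n\rangle\\
\kw{let}\ x=m\ \kw{in}\ n:C&m:A,\quad x:A\vdash n:C&\sem n\circ\langle\sem m,\id\rangle\\
\kw{let}\ \langle x,y\rangle=m\ \kw{in}\ n:C&m:A\otimes B,\quad x:A,y:B\vdash n:C&\sem n\circ\langle\sem m,\id\rangle\\
\kw{case}\ m\ \kw{of}\ \{\kw{left}\,x\to n_1&m:A+B,\quad x:A\vdash n_1:C,&[\sem{n_1},\sem{n_2}]\circ\mathrm{dist}\\
\qquad{}\mid\kw{right}\,y\to n_2\}:C&y:B\vdash n_2:C&\qquad{}\circ\langle\sem m,\id\rangle
\end{array}
\]
\small
Here $K_m(h)=\sem m\circ(\id\otimes h^\dagger)\circ\Delta_\Phi$. The operator
$\kw{op}$ is one of $\square_C$, $\kw{left}$, $\kw{right}$, $\kw{fold}$,
$\kw{unfold}$, $\kw{force}$, $\kw{box}_T$, and $h_{\kw{op}}:A\to B$ is
respectively $0\to C$, $\inl$, $\inr$, $\fold$, $\unfold$, $\epsilon$, $\bx$.
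Injections and $\kw{fold}$ carry type annotations, which we omit. In the lower
half, the conclusion has context $\Phi,\Gamma_1,\Gamma_2$, the term $m$ has context
$\Phi,\Gamma_1$, and the other premises have context $\Phi,\Gamma_2$ extended by the
variables shown. We put
$\langle f,g\rangle=(f\otimes g)\circ(\Delta_\Phi\otimes\id)$, and $\mathrm{dist}$
is the distributivity isomorphism.
\caption{Typing rules and denotational semantics.}\label{fig:terms}
\end{figure}

We make three small changes to the presentation in~\cite{eclnl}. First, a boxed
diagram $(\vec\ell,S,\vec\ell')$ is written $\underline D$, where $D$ is the
morphism of $\M$ that it determines. Second, we omit unspecified constants; gates
are available as terms $\underline D$. Third, in the lower half of
Figure~\ref{fig:terms} we require $\Gamma_1$ and $\Gamma_2$ to be entirely linear.
By weakening this does not change the derivable judgements, and it makes
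derivations unique.

A \emph{configuration} $Q\vdash(S,m):A;Q'$ consists of a labelled diagram
$S:Q\to Q'',Q'$ of $\M$ and a term $Q''\vdash m:A$. Its denotation is
$\sem{(S,m)}=(\sem m\otimes\id)\circ ES$. The evaluation relation
$(S,m)\Downarrow(S',v)$ is the inductively defined call-by-value relation
of~\cite{pqm,eclnl}. Labels, $*$, $\underline D$, abstractions and lifted terms
evaluate to themselves. Pairs, injections and $\kw{fold}$ evaluate their arguments
from left to right, threading the diagram. The terms below first evaluate, in the
same way, the subterms shown as values, and then continue with the reduct:
\[
\begin{array}{ll}
\kw{let}\ x=v\ \kw{in}\ n\leadsto n[v/x] &
\kw{let}\ \langle x,y\rangle=\langle v,w\rangle\ \kw{in}\ n\leadsto n[v/x,w/y]\\
*;n\leadsto n &
\kw{case}\ \kw{left}\,v\ \kw{of}\ \{\ldots\}\leadsto n_1[v/x]\quad(\text{likewise }\kw{right})\\
(\lambda x.m)v\leadsto m[v/x] &
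\kw{force}\,\kw{lift}\,m\leadsto m\\
\kw{unfold}\,\kw{fold}\,v\leadsto v &
\kw{rec}\,x.m\leadsto m[\kw{lift}\,\kw{rec}\,x.m/x].
\end{array}
\]
There is no rule for $\square_C$. The closed values of M-type are the tuples
$\vec\ell$ of labels. Let $n:T\lol U$ be closed and label-free, and let
$Q\vdash\vec\ell:T$ be fresh. We say that $n$ \emph{generates} $D\in\M(T,U)$ if
$(\id_Q,n\vec\ell)\Downarrow(S_0,\vec k)$, and $D$ is $S_0$ with its inputs arranged
as $\vec\ell$ and its outputs as $\vec k$. The two remaining rules are
\[
\frac{(S,m)\Downarrow(S',\kw{lift}\,n)\qquad n\text{ generates }D}
     {(S,\kw{box}_T\,m)\Downarrow(S',\underline D)}
\qquad\qquad
\frac{(S,m)\Downarrow(S',\underline D)\qquad(S',n)\Downarrow(S'',\vec k)}
     {(S,\kw{apply}_U(m,n))\Downarrow(S''',\vec k')},
\]
where $S'''$ attaches $D$ to the outputs $\vec k$ of $S''$ and gives its outputs the
fresh labels $\vec k'$.

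A configuration \emph{terminates} if it evaluates to something. A closed
label-free term $m$ terminates if $(\id_\emptyset,m)$ does. Evaluation preserves the
judgement $Q\vdash(S,m):A;Q'$. This is subject
reduction~\cite[Theorems~3.8 and~4.3]{eclnl}, and the additional cases for
$\kw{fold}$ and $\kw{unfold}$ are immediate.

\begin{lemma}\label{lem:subst}
In a continuous model:
\begin{enumerate}
\item A closed value of intuitionistic type is label-free and denotes an
intuitionistic morphism.
\item If $\Gamma\vdash m:B$, then
$\sem{\Gamma,x:P\vdash m:B}=\sem m\circ(\id\otimes\diamond_P)$.
\item If $Q\vdash v:A$ and $\Gamma,x:A\vdash m:B$, then
$\sem{m[v/x]}=\sem m\circ(\id\otimes\sem v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is an induction on $v$, using (M3) and (M4). Parts (2) and (3) are
inductions on $m$, in which a morphism applied to one component of the context is
moved into the premises. A linear component goes to a single premise, or to both
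branches of a case, and naturality suffices. On an intuitionistic component the
morphism is intuitionistic, so it commutes with $\Delta$, $\diamond$ and
$(-)^\dagger$. For $\kw{rec}$ this gives the equation for each $K_m^i(\bot)$, and we
take suprema.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
In a continuous model, $(S,m)\Downarrow(S',v)$ implies $\sem{(S,m)}=\sem{(S',v)}$.
\end{theorem}
\begin{proof}
We use induction on the evaluation. Suppose a rule evaluates a subterm $m_0$. The
denotation of the whole closed term has the form $h\circ(\sem{m_0}\otimes\id)$,
with $h$ independent of $m_0$. So the induction hypothesis, with the other labels
counted among the outputs, lets us replace $m_0$ by its value and update the
diagram. Each step $\leadsto$ preserves denotations, by Lemma~\ref{lem:subst}, the
$\beta$-laws of the structure, and the fixpoint equation for $K_m$. For
$\kw{apply}$ we have $\sem{\kw{apply}(\underline D,\vec k)}=ED\circ\sem{\vec k}$ by
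(M4), and $E$ is a symmetric monoidal functor. For $\kw{box}$, the induction
hypothesis for $(\id_Q,n\vec\ell)$ gives $\sem n=\name{ED}$. Thus
$\sem{\kw{box}_T\,\kw{lift}\,n}=\bx\circ\name{ED}^\dagger=d_D$.
\end{proof}

\section{The interpretation of boxing}\label{sec:box}

An \emph{ECLNL model with recursion}~\cite[Definitions~3.4 and~4.2]{eclnl} is an LNL
model $F\dashv G$ between a cartesian closed category $\mathbf V$ and a linear
category $\mathbf L$. Both have finite coproducts, the comonad $!=FG$ is
parametrically algebraically compact, and there is a strong symmetric monoidal
functor $E:\M\to\mathbf L$. The type $\Diag(T,U)$ denotes $F$ applied to the
hom-object from $ET$ to $EU$. This is canonically isomorphic to $!(ET\lol EU)$, and
$\kw{box}$ is interpreted by the isomorphism.

\subsection{An obstruction}

Let $\Omega_A=\kw{rec}\,x^{!A}.\,\kw{force}\,x$. This term does not terminate,
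since any derivation of its evaluation would contain a smaller one. In a continuous
model it denotes $\bot$, because its functional $K$ is the identity.

\begin{theorem}\label{thm:obstruction}
The program
\[
t\ =\ \kw{let}\ y=\kw{box}_I(\kw{lift}\,\Omega_{I\lol I})\ \kw{in}\ *
\]
does not terminate, but $\sem t=\sem *$ in every ECLNL model with recursion. Hence
none of these models is adequate at type $I$.
\end{theorem}
\begin{proof}
To evaluate $t$ one must evaluate $\Omega_{I\lol I}\,*$, and hence
$\Omega_{I\lol I}$. On the other hand, the denotation of a closed lifted term lies
in the image of $F$, up to the canonical isomorphisms. So does the isomorphism that
interprets $\kw{box}$ \cite[Proposition~3.3]{eclnl}. Such morphisms commute with
discarding \cite[Proposition~2.5]{eclnl}. Therefore
$\sem t=\diamond\circ\sem{\kw{box}_I(\kw{lift}\,\Omega_{I\lol I})}=\id_I=\sem *$.
\end{proof}

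The last equation of (M4) is designed to exclude this behaviour.

\subsection{Concrete Models}

Call an ECLNL model with recursion \emph{ordered} if $\mathbf V=\CPO$ and the zero
morphisms are least in their homsets. In that case $GX=\mathbf L(I,X)$, the
structure of $\mathbf L$ is continuous, composition and tensor are strict, and
$\kw{rec}$ denotes the least fixpoint of $K_m$ \cite[Section~4.3]{eclnl}. Call the
model \emph{complete} if $\mathbf L$ has colimits of $\omega$-chains of embeddings.

\begin{proposition}\label{prop:repair}
Suppose that $ED\neq\bot$ for all diagrams $D$ in an ordered model. Then it induces
a non-trivial continuous model of the $\mu$-free calculus, whose semantics differs
from that of~\cite{eclnl} only in the clause for $\kw{box}$. If the model is
complete, this extends to all types.
\end{proposition}
\begin{proof}
\emph{Types.} For $\mu$-free types we keep the objects of~\cite{eclnl}, taking
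$\sem{\Diag(T,U)}={!(ET\lol EU)}$. For the general case we use two results of
Smyth and Plotkin~\cite{smyth}. A colimit of an $\omega$-chain of embeddings
consists of embeddings $e^n$, with projections $r^n$ satisfying
$\bigvee_ne^n\circ r^n=\id$. Locally continuous functors of any variance act
covariantly on embeddings and preserve these colimits.

Put $A_0=0$ for every type $A$. If $A$ is $\alpha$, $0$, $I$ or $\Diag(T,U)$, let
$A_{n+1}$ be the object already assigned to it. Put
$(A\star B)_{n+1}=A_n\star B_n$ and $(!A)_{n+1}={!A_n}$, and put $B_{n+1}=(B^u)_n$
for recursive $B$. Starting from $\bot:0\to A_1$, the same recursion defines
embeddings $A_n\to A_{n+1}$. Let $\sem A$ be the colimit. We obtain isomorphisms
$\sem{A\star B}\cong\sem A\star\sem B$, $\sem{!A}\cong{!\sem A}$ and
$\fold:\sem{B^u}\cong\sem B$.

Define $\CC(A,B)=\mathbf L(\sem A,\sem B)$, and transport the structure of
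$\mathbf L$ and the functor $E$ along the isomorphisms. This gives (M1) and (M2).
The maps $e^n_A\circ r^n_A$ satisfy the recursion that defines $p^n_A$, which gives
(M5).

\emph{Coalgebras.} Put $\kappa^0_P=\bot$. For $P=0,I,{!A},\Diag(T,U)$, let
$\kappa_P^{n+1}$ be the standard coalgebra; the one on $\Diag(T,U)$ is $\delta$.
For sums and tensors, define $\kappa^{n+1}$ from $\kappa^n$ by~\eqref{eq:coalg}. For
recursive $P$, put $\kappa^{n+1}_P={!\fold}\circ\kappa^n_{P^u}\circ\unfold$. These
form increasing chains, and induction on $n$ gives
\[
\delta\circ\kappa^n_P={!\kappa^n_P}\circ\kappa^n_P,
\qquad
p^n_P\le\epsilon\circ\kappa^n_P\le\id .
\]
The induction uses naturality of $\epsilon$, $\delta$ and $\nu$, and, for tensors,
that $\epsilon$ and $\delta$ are monoidal. By continuity and (M5),
$\kappa_P=\bigvee_n\kappa_P^n$ is a coalgebra, and (M3) holds. For $\mu$-free $P$,
the maps $\kappa_P,\Delta_P,\diamond_P$ are the lift, copy and discard maps
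of~\cite{eclnl}. This is because the comparison functor from $\mathbf V$ to
coalgebras preserves finite products and coproducts.

\emph{Diagrams.} As in~\cite{eclnl}, let $d_D=\name{ED}^\dagger$ and
$\app=\ev\circ(\epsilon\otimes\id)$. Consider the function
$\mathbf L(I,ET\lol EU)\to\mathbf L(I,I)$ that sends $\bot$ to $\bot$ and everything
else to $\id_I$. It is continuous, because the supremum of a chain is $\bot$ only if
all its members are. Its transpose under $F\dashv G$ is a morphism
$\tau:{!(ET\lol EU)}\to I$ such that $\tau\circ f^\dagger$ is $\bot$ for $f=\bot$ and
$\id_I$ otherwise. Define
\begin{equation}\label{eq:box}
\bx=(\tau\otimes\id)\circ\Delta .
\end{equation}
Then $\bx\circ f^\dagger=(\tau\circ f^\dagger)\otimes f^\dagger$ for
$f:I\to ET\lol EU$. Since $\name{ED}\ne\bot$, this gives (M4). Finally,
$\id_I=E(\id_I)\neq\bot$.
\end{proof}

We shall use two instances of this construction, both defined for every $\M$.

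\paragraph{The presheaf model $\PP$.}
Let $\M_\bot$ be $\M$ with a least element added to each discretely ordered homset.
The enriched presheaf category $[\M_\bot^{\mathrm{op}},\CPO_{\bot!}]$, with Day
convolution and the Yoneda embedding, is an ordered model
\cite[Theorem~4.4]{eclnl}. It is complete, since colimits are computed pointwise. By
the enriched Yoneda lemma, it induces a non-trivial faithful continuous model $\PP$
in which
\begin{equation}\label{eq:flat}
\PP(I,T\lol U)\cong\PP(T,U)\cong\M(T,U)_\bot
\end{equation}
is a flat domain.

\paragraph{The diagram-blind model $\BB$.}
Take the lifting adjunction between $\CPO$ and $\CPO_{\bot!}$
\cite[Theorem~4.5]{eclnl}, and let $E$ be constant at $I$. This is a complete ordered
model with $ED=\id_I\ne\bot$, so it induces a non-trivial continuous model $\BB$. All
the objects $A_n$ are now finite posets. Hence, for each $n$, the set
\begin{equation}\label{eq:finite}
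\{p^n_B\circ f\circ p^n_A\mid f\in\BB(A,B)\}
\end{equation}
is finite.

\section{Computational adequacy}\label{sec:adequacy}

Fix a continuous model $\CC$. The usual proof of adequacy relates \emph{points}
$I\to A$ to values. At a tensor type, it must then show that the supremum of a chain
of points $f_i\otimes g_i$ decomposes suitably, and this is where order reflection is
needed. We avoid decomposing anything. We attach to each value a set of morphisms
that is specified by generators, and we only ever check properties on the generators.

\subsection{Skeletons and sieves}

The control flow of a program does not depend on the diagrams it builds. To express
this, let \emph{skeletons} be untyped terms in which a single value $\bullet$ takes
the place of all labels and boxed diagrams. Write $|m|$ for the skeleton of $m$, and
put $\bullet_\alpha=\bullet$, $\bullet_I=*$ and
$\bullet_{T\otimes U}=\langle\bullet_T,\bullet_U\rangle$. Closed skeletons are
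evaluated by the earlier rules without diagrams, except that
\[
\frac{m\Downarrow\kw{lift}\,n\qquad n\,\bullet_T\Downarrow w}{\kw{box}_T\,m\Downarrow\bullet}
\qquad\qquad
\frac{m\Downarrow v\qquad n\Downarrow w}{\kw{apply}_U(m,n)\Downarrow\bullet_U}.
\]
This relation is deterministic, and closed values evaluate to themselves.

\begin{lemma}\label{lem:skeleton}
If $Q\vdash(S,m):A;Q'$ and $|m|\Downarrow w$, then $(S,m)\Downarrow(S',v)$ for some
$S'$ and $v$ with $|v|=w$.
\end{lemma}
\begin{proof}
We use induction on the derivation of $|m|\Downarrow w$. Taking skeletons commutes
with substitution, and subject reduction keeps all premises well-typed. So each rule
other than the two displayed ones is matched by the same rule on configurations. For
those two, a closed value of type $\Diag(T,U)$ is some $\underline D$, and a closed
value of type $T$ is a label tuple with skeleton $\bullet_T$. Hence the diagrams
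required by the rules for $\kw{box}$ and $\kw{apply}$ exist, and the resulting values
have skeletons $\bullet$ and $\bullet_U$.
\end{proof}

\begin{definition}
An \emph{admissible sieve} on $A$ is a set of morphisms with codomain $A$, and
arbitrary domains, which contains every $\bot_{B,A}$ and is closed under
precomposition and under suprema of increasing chains.
\end{definition}

The admissible sieves on $A$ form a complete lattice. Its least element $\mathbf 0$
consists of the morphisms $\bot$. Its greatest element $\mathbf 1$ is the only one
that contains $\id_A$. We write $\overline{\mathcal X}$ for the admissible sieve
generated by a set $\mathcal X$.

\begin{lemma}\label{lem:generators}
Let $h:A_1\otimes\dots\otimes A_k\to B$, let $\mathcal Y$ be an admissible sieve on
$B$, and let $\mathcal X_i$ be a set of morphisms into $A_i$. If
$h\circ(f_1\otimes\dots\otimes f_k)\in\mathcal Y$ for all $f_i\in\mathcal X_i$, then
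the same holds for all $f_i\in\overline{\mathcal X_i}$.
\end{lemma}
\begin{proof}
With the other arguments fixed, the $f_i$ for which the composite lies in
$\mathcal Y$ form an admissible sieve, by (M2) and functoriality of $\otimes$. So we
may enlarge the $\mathcal X_i$ one at a time.
\end{proof}

\subsection{Formal approximation relations}

Let $\mathcal L$ be the complete lattice of families $\R$ which assign an admissible
sieve $\R_A(v)$ on $A$ to each type $A$ and closed skeleton value $v$. We extend such
a family to all closed skeletons by
\begin{itemize}
\item[(B)] $\R_A(m)=\R_A(v)$ if $m\Downarrow v$, and $\R_A(m)=\mathbf 0$ if $m$ has no
value.
\end{itemize}

\begin{proposition}\label{prop:exists}
There is a family $\R\in\mathcal L$ such that:
\begin{itemize}
\item[(A1)] $\R_I(*)$, $\R_\alpha(\bullet)$ and $\R_{\Diag(T,U)}(\bullet)$ are
$\mathbf 1$;
\item[(A2)] $\R_{A+B}(\kw{left}\,v)=\overline{\{\inl\circ f\mid f\in\R_A(v)\}}$, and
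likewise for $\kw{right}$;
\item[(A3)] $\R_{A\otimes B}(\langle v,w\rangle)=
\overline{\{f\otimes g\mid f\in\R_A(v),\ g\in\R_B(w)\}}$;
\item[(A4)] $f\in\R_{A\lol B}(\lambda x.m)$ iff $\ev\circ(f\otimes g)\in\R_B(m[v/x])$
for all $v$ and all $g\in\R_A(v)$;
\item[(A5)] $\R_{!A}(\kw{lift}\,m)=
\overline{\{f^\dagger\mid f\in\R_A(m),\ f\text{ has an intuitionistic domain}\}}$;
\item[(A6)] $\R_B(\kw{fold}\,v)=\overline{\{\fold\circ f\mid f\in\R_{B^u}(v)\}}$ for
recursive $B$;
\item[(A7)] $\R_A(v)=\mathbf 0$ in all other cases.
\end{itemize}
\end{proposition}
\begin{proof}
We follow Pitts~\cite{pitts}. Define $\Psi(\R^-,\R^+)\in\mathcal L$ by the right-hand
sides, using $\R^-$ in the condition on $g$ in (A4) and $\R^+$ everywhere else. The
set described in (A4) is an admissible sieve, as in Lemma~\ref{lem:generators}. The
operator $\Psi$ is antitone in $\R^-$ and monotone in $\R^+$. So the map
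\[
(\R^-,\R^+)\mapsto(\Psi(\R^+,\R^-),\ \Psi(\R^-,\R^+))
\]
on $\mathcal L^{\mathrm{op}}\times\mathcal L$ has a least fixpoint $(\R^-,\R^+)$.
Since $(\R^+,\R^-)$ is also a fixpoint, we have $\R^+\subseteq\R^-$.

For the converse, we show by induction on $n$ that
\[
f\in\R^-_A(v)\quad\text{implies}\quad p^n_A\circ f\in\R^+_A(v).
\]
By (B), this statement for values implies the same statement for all closed
skeletons. It holds for $n=0$. In the step, (A1) and (A7) are trivial. In cases (A2),
(A3), (A5) and (A6) it suffices to consider generators, by
Lemma~\ref{lem:generators}. There the claim follows from the induction hypothesis and
the equations
\begin{align*}
p^{n+1}\circ\inl\circ f&=\inl\circ p^n\circ f,&
p^{n+1}\circ(f\otimes g)&=(p^n\circ f)\otimes(p^n\circ g),\\
p^{n+1}\circ f^\dagger&=(p^n\circ f)^\dagger,&
p^{n+1}\circ\fold\circ f&=\fold\circ p^n\circ f.
\end{align*}
For (A4), let $f\in\R^-_{A\lol B}(\lambda x.m)$ and $g\in\R^-_A(v)$. Then
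$p^n\circ g\in\R^+_A(v)$, so $\ev\circ(f\otimes(p^n\circ g))\in\R^-_B(m[v/x])$. Hence
\[
\ev\circ((p^{n+1}\circ f)\otimes g)=p^n\circ\ev\circ(f\otimes(p^n\circ g))\in\R^+_B(m[v/x]),
\]
which says that $p^{n+1}\circ f\in\R^+_{A\lol B}(\lambda x.m)$.

By (M5) and admissibility, $\R^-\subseteq\R^+$. We take $\R=\R^-=\R^+$.
\end{proof}

By (A1) and (A3), $\id_T\in\R_T(\bullet_T)$, so $\R_T(\bullet_T)=\mathbf 1$ for every
M-type $T$.

\begin{lemma}\label{lem:intuitionistic}
For intuitionistic $P$, the sieve $\R_P(v)$ is generated by its intuitionistic members.
\end{lemma}
\begin{proof}
We use induction on $v$. In (A1) the identity is a generator, in (A5) the given
generators are intuitionistic, and in (A7) the empty set generates. In (A2), (A3) and
(A6), the induction hypothesis and Lemma~\ref{lem:generators} let us take $f$ and $g$
intuitionistic. Then so are $\inl\circ f$, $\inr\circ f$, $f\otimes g$ and
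$\fold\circ f$.
\end{proof}

\begin{proposition}\label{prop:fundamental}
Let $a_1:A_1,\dots,a_k:A_k\vdash m:A$. Let $v_i$ be closed skeleton values, with
$v_i=\bullet$ when $a_i$ is a label, and let $f_i\in\R_{A_i}(v_i)$. Write $m'$ for
$|m|$ with each variable $a_i$ replaced by $v_i$. Then
\[
\sem m\circ(f_1\otimes\dots\otimes f_k)\in\R_A(m').
\]
\end{proposition}
\begin{proof}
We use induction on the derivation. By Lemmas~\ref{lem:generators}
and~\ref{lem:intuitionistic}, we may assume that $f_i$ is intuitionistic whenever
$A_i$ is. Put $f=f_1\otimes\dots\otimes f_k$. For a premise $n$ that binds no
variable, let $g_n$ be $\sem n$ composed with the $f_i$ for its context. By induction
$g_n\in\R(n')$. Since intuitionistic morphisms commute with $\Delta$,
\[
\langle\sem m,\sem n\rangle\circ f=(g_m\otimes g_n)\circ(\Delta\otimes\id),
\]
and similarly for $\langle\sem m,\id\rangle$. Sieves are closed under precomposition,
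so we may ignore the factor $\Delta\otimes\id$.

Suppose a rule evaluates a subterm $n$, and $n'$ has no value or has a value that
falls under (A7). Then $g_n=\bot$, the whole composite is $\bot$ by strictness, and we
are done. This covers $\square_C$. In the cases below we may therefore assume that the
evaluated subterms have values of the expected shape. By Lemma~\ref{lem:generators},
we may also take $g_n$ to be a generator whenever its sieve is given by generators. We
use repeatedly that a skeleton whose evaluation continues with a reduct has the same
sieve as that reduct.

\emph{Variables, labels, $*$ and $\underline D$.} For a variable or label $a_i$, the
composite is $f_i$ precomposed with a morphism. For $*$ and $\underline D$, the sieve
is $\mathbf 1$.

\emph{Pairs, injections and $\kw{fold}$.} The composite is one of the generators in
(A3), (A2) or (A6).

\emph{Sequencing.} Here $m'\Downarrow *$, and
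$g_m\otimes g_n=g_n\circ(g_m\otimes\id)\in\R(n')$.

\emph{Let and case.} For $\kw{let}\ x=m\ \kw{in}\ n$ with $m'\Downarrow v$, apply the
induction hypothesis for $n$, assigning $v$ and $g_m$ to $x$. For a pair, take
$g_m=g_1\otimes g_2$ as in (A3), and assign $g_1$ to $x$ and $g_2$ to $y$. For a case
with $m'\Downarrow\kw{left}\,v$, take $g_m=\inl\circ g$ as in (A2). The composite is
then that of the first branch, with $v$ and $g$ assigned to $x$. The other branch is
symmetric.

\emph{Unfold and force.} A generator $\fold\circ g$ or $g^\dagger$ is sent to $g$, which
lies in the sieve of the reduct.

\emph{Abstraction and application.} If $g\in\R_A(v)$, then by induction
\[
\ev\circ((\Lambda\sem m\circ f)\otimes g)=\sem m\circ(f\otimes g)\in\R_B(m'[v/x]).
\]
So (A4) gives the case of abstraction. Read in the other direction, (A4) gives the case
of application.

\emph{Lift.} Here $f$ is intuitionistic, so $\sem m^\dagger\circ f=(\sem m\circ f)^\dagger$.
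This is a generator in (A5).

\emph{Recursion.} Again $f$ is intuitionistic. Let $r=\kw{rec}\,x.m'$, and suppose that
$h\circ f\in\R_A(r)$. Then $(h\circ f)^\dagger\in\R_{!A}(\kw{lift}\,r)$, so the
induction hypothesis for $m$ gives
\[
K_m(h)\circ f=\sem m\circ(f\otimes(h\circ f)^\dagger)\circ\Delta
\ \in\ \R_A(m'[\kw{lift}\,r/x])=\R_A(r).
\]
Thus $K^i_m(\bot)\circ f\in\R_A(r)$ for all $i$, and admissibility concludes the case.

\emph{Apply.} If both arguments have values, the sieve of the conclusion is
$\R_U(\bullet_U)=\mathbf 1$.

\emph{Box.} Let $m'\Downarrow\kw{lift}\,n$. Take $g_m=g^\dagger$, where
$g:P\to T\lol U$ lies in $\R_{T\lol U}(n)$. If $n\,\bullet_T$ has a value, then
$\kw{box}_T\,m'\Downarrow\bullet$ and the sieve is $\mathbf 1$. Suppose that it has
none. Since $\id_T\in\R_T(\bullet_T)$, clauses (B), (A4) and (A7) give
\[
\ev\circ(g\otimes\id_T)\in\R_U(n\,\bullet_T)=\mathbf 0 .
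\]
Currying is a bijection, so $g=\bot=\bot_{I,T\lol U}\circ\diamond_P$. By (M4),
$\bx\circ g^\dagger=\bx\circ(\bot_{I,T\lol U})^\dagger\circ\diamond_P=\bot$.
\end{proof}

\begin{theorem}[Termination]\label{thm:termination}
Let $Q\vdash(S,m):A;Q'$, where $A$ is any type. If $\sem{(S,m)}\neq\bot$, then $(S,m)$
terminates.
\end{theorem}
\begin{proof}
By strictness, $\sem m\ne\bot$. Proposition~\ref{prop:fundamental}, with identities
assigned to the labels, gives $\sem m\in\R_A(|m|)$. So $|m|$ has a value by (B), and
Lemma~\ref{lem:skeleton} applies.
\end{proof}

\begin{theorem}[Adequacy]\label{thm:adequacy}
In every non-trivial continuous model, if $Q\vdash(S,m):A;Q'$ and $A$ is first-order,
then
\[
(S,m)\text{ terminates}\quad\text{iff}\quad\sem{(S,m)}\neq\bot .
\]
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:termination}. For the other, we first show that a
closed value $v$ of first-order type denotes a split monomorphism. Labels and $*$
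denote identities. The values $\underline D$ and $\kw{lift}\,n$ are split by $\diamond$.
Injections are split by $[\id,\bot]$ and $[\bot,\id]$, the map $\fold$ is invertible,
and split monomorphisms are closed under $\otimes$. Components and unfoldings of
first-order types are first-order, so the claim follows by induction on $v$.

Now let $(S,m)\Downarrow(S',v)$. By soundness,
$\sem{(S,m)}=(\sem v\otimes\id)\circ ES'$. If this were $\bot$, then $ES'=\bot$,
contrary to Lemma~\ref{lem:nonzero}.
\end{proof}

Neither hypothesis can be dropped. In a trivial model $*$ denotes $\bot$, and in every
model the value $\lambda x^A.\,\Omega_{A\lol B}\,x$ denotes $\bot$. The semantics also
identifies the diagram that a program produces.

\begin{corollary}\label{cor:generates}
Let $n:T\lol U$ be closed and label-free. In a non-trivial continuous model,
$\sem n=\name{ED}\ne\bot$ if $n$ generates $D$, and $\sem n=\bot$ if $n$ generates no
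diagram. If the model is also faithful, then $n$ generates $D$ iff $\sem n=\name{ED}$.
\end{corollary}
\begin{proof}
The configuration $(\id_Q,n\vec\ell)$ denotes $\ev\circ(\sem n\otimes\id)$, up to a
structural isomorphism. Apply Theorems~\ref{thm:sound} and~\ref{thm:termination} and
Lemma~\ref{lem:nonzero}.
\end{proof}

We can now say exactly which of the ordered models of~\cite{eclnl} can be made adequate.

\begin{theorem}\label{thm:criterion}
For an ordered ECLNL model with recursion, the following are equivalent.
\begin{enumerate}
\item $ED\neq\bot$ for every diagram $D$ between M-types.
\item There are morphisms $b_{T,U}$ such that replacing the clause for boxing by
$\sem{\kw{box}_T\,m}=b_{T,U}\circ\sem m$ makes the semantics adequate for closed
label-free terms of intuitionistic type.
\item With boxing interpreted by~\eqref{eq:box}, the semantics is sound, and adequate for
all configurations of first-order type.
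\end{enumerate}
If these hold and the model is complete, then (3) also holds with recursive types. This
is the case for the presheaf model, for every $\M$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:repair} and Theorems~\ref{thm:sound} and~\ref{thm:adequacy} give
(1)$\Rightarrow$(3) and the final statements. Clearly (3) implies (2). Suppose that (2)
holds and $ED=\bot$. Then $n=\lambda x^T.\kw{apply}_U(\underline D,x)$ and
$\Omega_{T\lol U}$ both denote $\bot$. So $\kw{box}_T\,\kw{lift}\,n$ and
$\kw{box}_T\,\kw{lift}\,\Omega_{T\lol U}$ have the same denotation. The first terminates
and the second does not, a contradiction.
\end{proof}

The assumption $\mathbf V=\CPO$ was needed only to construct $\tau$. If wire types and
diagrams are deleted, then (M4) disappears. Our argument then proves adequacy with
recursive types for every $\CPO$-enriched LNL model that satisfies (M2), has finite
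coproducts and colimits of chains of embeddings, and has $\id_I\neq\bot$. Unlike
\cite[Theorem~7.10]{lnlfpc}, this does not require the tensor to reflect the order.

\section{Full abstraction}\label{sec:fa}

In this section all terms are label-free, as are the programs that users write. A
\emph{term context} $\mathcal C$ for terms $\Gamma\vdash m:A$ is a term with one hole. It
is typed by the usual rules together with the axioms $\Phi,\Gamma\vdash[-]:A$, and it may
bind the variables of $\Gamma$. It is a \emph{test} if $\mathcal C[m]$ is closed and has a
type of the form $T\lol U$.

\begin{definition}
For $\Gamma\vdash m,n:A$, write $m\lesssim n$ if, for every test $\mathcal C$ and every
diagram $D$, whenever $\mathcal C[m]$ generates $D$ so does $\mathcal C[n]$. Write
$m\approx n$ if $m\lesssim n$ and $n\lesssim m$.
\end{definition}

Termination is among the observations: for closed $m:I$, use the test
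$\lambda z^I.\,z;[-]$. The preorder $\lesssim$ is preserved by term contexts, since these
compose. In any continuous model, $\sem{\mathcal C[m]}$ is a continuous function of
$\sem m$, by Figure~\ref{fig:terms} and Lemma~\ref{lem:subst}(2).
Corollary~\ref{cor:generates} and~\eqref{eq:flat} show that a term generates at most one
diagram, and that
\begin{equation}\label{eq:P}
\sem m_\PP\le\sem n_\PP\quad\text{implies}\quad m\lesssim n .
\end{equation}

\subsection{The category of terms}

Let $\TT(A,B)$ be the set of terms $x:A\vdash f:B$ modulo $\approx$, ordered by
$\lesssim$. The structure in Definition~\ref{def:model} consists of five
\emph{operations} and a collection of \emph{constants}, and all of them are definable.
With the evident choices of free variables, the operations are
\[
\begin{array}{ll}
g\circ f=\kw{let}\ y=f\ \kw{in}\ g, &
f\otimes g=\kw{let}\ \langle x,y\rangle=z\ \kw{in}\ \langle f,g\rangle,\\
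\Lambda f=\lambda y.\,\kw{let}\ z=\langle x,y\rangle\ \kw{in}\ f, &
[f,g]=\kw{case}\ z\ \kw{of}\ \{\kw{left}\,x\to f\mid\kw{right}\,y\to g\},\\
{!f}=\kw{lift}(\kw{let}\ x=\kw{force}\,z\ \kw{in}\ f).
\end{array}
\]
Each constant $h_{\kw{op}}$ is defined by $\kw{op}\,x$. Identities, structural
isomorphisms, $\ev$ and $\app$ are defined by the evident terms. The remaining constants
are
\[
\begin{array}{lll}
\kappa_P=\kw{lift}\,x, & \Delta_P=\langle x,x\rangle, & \diamond_P=*,\\
ED=\kw{apply}(\underline D,x), & d_D=x;\underline D, & \bot=\Omega_{A\lol B}\,x,\\
\multicolumn{3}{l}{\nu_{A,B}=\kw{let}\ \langle y,z\rangle=x\ \kw{in}\ \kw{lift}\langle\kw{force}\,y,\kw{force}\,z\rangle .}
\end{array}
\]
These include $\delta$, $\nu_I$ and the comonoid structure of $!A$. By
Lemma~\ref{lem:subst}(2) and the comonoid and comonad laws, these terms denote the
corresponding operations and constants in every continuous model.

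The operations are given by term contexts, so they are well defined and monotone on
$\TT$. Axioms (M1), (M3) and (M4), and the strictness part of (M2), are equations between
expressions in the operations and constants. They hold in $\PP$, so they hold in $\TT$
by~\eqref{eq:P}. Also by~\eqref{eq:P}, $\bot$ is least. It remains to complete the order
while keeping the suprema that the language can see.

For terms $f_i$ and $f$, write $f_i\nearrow f$ if the $\sem{f_i}_\PP$ form an increasing
chain with supremum $\sem f_\PP$. The operations preserve $\nearrow$, because they are
continuous in $\PP$. Put $f|_n=p^n_B\circ f\circ p^n_A$, using the terms that define
$p^n$. Then $f|_n\nearrow f$ by (M5).

\begin{lemma}\label{lem:lub}
If $f_i\nearrow f$, then $f$ is the least upper bound of the chain $f_i$ in $\TT(A,B)$.
\end{lemma}
\begin{proof}
It is an upper bound by~\eqref{eq:P}. Let $g$ be another, and suppose that
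$\mathcal C[f]$ generates $D$. Then $\bigvee_i\sem{\mathcal C[f_i]}_\PP=\name{ED}$. The
domain~\eqref{eq:flat} is flat, so some member of the chain equals $\name{ED}$. By
Corollary~\ref{cor:generates}, the corresponding $\mathcal C[f_i]$ generates $D$. Hence so
does $\mathcal C[g]$.
\end{proof}

Let $\TT_n(A,B)=\{f|_n\mid f\in\TT(A,B)\}$. These sets increase with $n$, and $k\in\TT_n(A,B)$
iff $k\approx k|_n$. They can be infinite, since $\M$ can have infinite homsets. The next
lemma replaces finiteness, and it is here that we need adequacy for a second model.

\begin{lemma}\label{lem:acc}
The poset $\TT_n(A,B)$ has no infinite strictly increasing chain.
\end{lemma}
\begin{proof}
We first show that $f\lesssim g$ and $\sem f_\BB=\sem g_\BB$ imply $g\lesssim f$. Suppose
that $\mathcal C[g]$ generates $D$. By Corollary~\ref{cor:generates} for $\BB$, we have
$\sem{\mathcal C[f]}_\BB=\sem{\mathcal C[g]}_\BB\neq\bot$, so $\mathcal C[f]$ generates some
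$D'$. As $f\lesssim g$, the term $\mathcal C[g]$ also generates $D'$. Thus $D'=D$.

It follows that terms $f_i|_n$ forming a strictly increasing chain have pairwise distinct
denotations in $\BB$. These denotations lie in the finite set~\eqref{eq:finite}.
\end{proof}

Let $\mathcal K(A,B)=\bigcup_n\TT_n(A,B)$.

\begin{lemma}\label{lem:compact}
If $k\in\mathcal K(A,B)$, $f_i\nearrow f$ and $k\lesssim f$, then $k\lesssim f_i$ for some $i$.
\end{lemma}
\begin{proof}
Choose $n$ with $k\approx k|_n$. We have $f_i|_n\nearrow f|_n$ as $i$ varies. This chain is
eventually constant in $\TT$, by Lemma~\ref{lem:acc}. So $f|_n\approx f_i|_n$ for some $i$,
by Lemma~\ref{lem:lub}. Hence $k\approx k|_n\lesssim f|_n\approx f_i|_n\lesssim f_i$.
\end{proof}

\subsection{A fully abstract model}

Let $\FA(A,B)$ be the set of ideals, that is, non-empty directed lower sets, of
$\mathcal K(A,B)$, ordered by inclusion. It is an algebraic dcpo in which directed suprema
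are unions and the compact elements are the principal ideals. For $f\in\TT(A,B)$, put
\[
\iota(f)=\{k\in\mathcal K(A,B)\mid k\lesssim f\}.
\]
By Lemma~\ref{lem:compact}, the chain $f|_n$ is cofinal in $\iota(f)$, so $\iota(f)$ is an
ideal. By Lemma~\ref{lem:lub}, $\iota$ is an order embedding. Lemma~\ref{lem:compact} also
says that
\begin{equation}\label{eq:iota}
f_i\nearrow f\quad\text{implies}\quad\iota(f)=\textstyle\bigcup_i\iota(f_i).
\end{equation}
We interpret each constant $c$ in $\FA$ as $\iota(c)$, and each operation $o$ of arity $r$ by
\[
o(J_1,\dots,J_r)=\bigcup\{\iota(o(k_1,\dots,k_r))\mid k_j\in J_j\}.
\]

\begin{proposition}\label{prop:A}
$\FA$ is a non-trivial faithful continuous model, and $\iota$ preserves the operations and
constants.
\end{proposition}
\begin{proof}
The union defining $o$ is directed, so it is an ideal, and $o$ preserves directed unions. We
have $o(f_1|_n,\dots,f_r|_n)\nearrow o(f_1,\dots,f_r)$. Together with~\eqref{eq:iota} and
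cofinality of the $f_j|_n$, this gives
\[
o(\iota f_1,\dots,\iota f_r)=\textstyle\bigcup_n\iota(o(f_1|_n,\dots,f_r|_n))=\iota(o(f_1,\dots,f_r)).
\]

Consider an equation between expressions that holds in $\TT$. It holds in $\FA$ for arguments
in the image of $\iota$. Both sides preserve directed unions, and every ideal is a directed
union of principal ideals $\iota(k)$. So it holds throughout $\FA$. The ideal $\iota(\bot)$ is
least, and we have proved (M1)--(M4). Axiom (M5) is~\eqref{eq:iota} for $p^n\nearrow\id$.

Finally, the test $\lambda x^T.[-]$ separates the terms $ED$ from one another and from $\bot$.
Since $\iota$ is injective, $\FA$ is faithful and non-trivial.
\end{proof}

\begin{theorem}[Full abstraction]\label{thm:fa}
For every $\M$ and all label-free terms $\Gamma\vdash m,n:A$,
\[
m\lesssim n\quad\text{iff}\quad\sem m_\FA\le\sem n_\FA .
\]
Moreover, the homsets of $\FA$ are algebraic, and every compact morphism is the denotation of a
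term.
\end{theorem}
\begin{proof}
Let $\Gamma$ have variables $x_1,\dots,x_k$. Let $m^\circ$ be the term
$\kw{let}\ \langle x_1,\dots,x_k\rangle=z\ \kw{in}\ m$ in the single variable $z$, using nested
pairs. For $k=1$ this is an ordinary let, and for $k=0$ it is $z;m$. Then $m^\circ$ has the same
denotation as $m$ in every continuous model. So does
$\kw{let}\ z=\langle x_1,\dots,x_k\rangle\ \kw{in}\ m^\circ$. Hence, by~\eqref{eq:P},
$m\lesssim n$ iff $m^\circ\lesssim n^\circ$.

We show by induction on $m$ that $\sem m_\FA=\iota(m^\circ)$. Each clause of
Figure~\ref{fig:terms} other than recursion has the form
$\sem m=e(\sem{m_1},\dots,\sem{m_r})$. Here $e$ is an expression in the operations and
constants, and it is the same in all models. The terms $e(m_1^\circ,\dots,m_r^\circ)$ and
$m^\circ$ have the same denotation in $\PP$, so they are equal in $\TT$. Since $\iota$ commutes
with $e$, the claim follows.

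For $m=\kw{rec}\,x.m_1$, write $K^i_{m_1}(\bot)=e_i(\sem{m_1})$ in the same way. Then
$e_i(m_1^\circ)\nearrow m^\circ$, and~\eqref{eq:iota} gives
\[
\iota(m^\circ)=\textstyle\bigcup_i\iota(e_i(m_1^\circ))=\bigvee_ie_i(\sem{m_1}_\FA)=\sem m_\FA .
\]

The equivalence now follows because $\iota$ is an order embedding. A compact morphism is
$\iota(k)$ for some $k\in\mathcal K(A,B)$, and $\iota(k)=\iota(k^\circ)=\sem k_\FA$.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

We showed that the existing models of ECLNL fail to be adequate because boxing a function can
diverge. Once this is reflected in the semantics, every non-trivial continuous model is adequate
for the whole language, including recursive types. The ordered models of~\cite{eclnl} can be
repaired in this way exactly when no diagram denotes $\bot$. Applying adequacy to two models, one
that records diagrams and one that ignores them, we obtained a fully abstract model for every
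category of diagrams.

Two limitations suggest further work. Like Milner's model of PCF, the model $\FA$ is built from
terms. It would be interesting to describe it independently of the syntax, for example by games;
we do not claim that the presheaf model is fully abstract. Also, Lemmas~\ref{lem:skeleton}
and~\ref{lem:acc} use the fact that an ECLNL program cannot branch on the diagram it has built.
Extensions with operations that inspect diagrams, or with dynamic lifting, will need a further idea.

\end{document}
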